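\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\mes}{mes}
\newcommand{\T}{\mathbb{T}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title[Ces\`aro means of rectangular partial sums]{Ces\`aro means of subsequences of rectangular partial sums of multiple Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zalcwasser's problem asks how sparse a sequence of Fourier partial sums may be if its arithmetic means are to recover every integrable function almost everywhere. In one variable even lacunary sequences are allowed. We answer the question on $\T^d$ for every $d\ge2$. For rectangular partial sums whose side lengths form convex sequences, the exact growth condition is $\log n_j=O(j^{1/(2d-2)})$. In the plane this is the condition that Belinsky conjectured for one variable. For sequences that grow regularly and have few additive relations we also find the exact integrability class. For the cubic sums $S_{2^j}$ it is $L(\log L)^{d-3/2}$.
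\end{abstract}

\maketitle

\section{Introduction and the main theorem}

Zalcwasser's problem \cite{zal}, posed in 1936, is to decide how fast a sequence of integers $(n_j)$ may grow if
\[
\frac1N\sum_{j=1}^N S_{n_j}f\to f
\]
is to hold a.e.\ for all $f\in L^1$. This paper determines the admissible growth in every dimension $d\ge2$ (Theorem \ref{main} and Corollary \ref{cor1}).

In one variable, the condition $\log n_j=O(\sqrt j)$ arose in the study of uniform convergence for continuous functions along convex sequences \cite{sal,tz,car2}. Belinsky \cite{bel} conjectured that it also governs integrable functions. G\'at \cite{gat19} showed that it is not needed for a.e.\ convergence: it is enough that $n_{j+1}\ge(1+j^{-\delta})n_j$ for some $0<\delta<1/2$. He later found an increasing sequence along which the means of an integrable function diverge a.e.\ \cite{gat24}. Goginava proved convergence at Lebesgue points along polynomial sequences \cite{gog1} and disproved Belinsky's conjecture at Lebesgue points \cite{gog2}.

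In several variables, the means of the full sequence of square sums were introduced by Marcinkiewicz \cite{mar}. They converge a.e.\ for every integrable function, by Zhizhiashvili \cite{zhi} for $d=2$ and by D'yachenko \cite{dya} for larger $d$. Without averaging, subsequences of cubic sums of an integrable function may diverge even in measure; see Konyagin \cite{kon}. For the double Walsh system, means over more general sequences of rectangles were studied by G\'at \cite{gat12}.

Let $\T=\mathbb R/\mathbb Z$ and $e(x)=e^{2\pi\imath x}$. For $x\in\T$ let $|x|$ be the distance from $0$. The Dirichlet kernel is
\[
D_n(x)=\sum_{|\xi|\le n}e(\xi x)=\frac{\sin((2n+1)\pi x)}{\sin\pi x}.
\]
For a vector $\n=(n^1,\dots,n^d)$ of positive integers put $|\n|=\max_i n^i$, $D_\n=D_{n^1}\otimes\dots\otimes D_{n^d}$ and $S_\n f=D_\n*f$. Given a sequence $(\n_j)_{j\ge1}$, set
\[
T_Nf=\frac1N\sum_{j=1}^NS_{\n_j}f,\qquad \cN(u)=\#\{j:|\n_j|\le u\}.
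\]
We call the sequence \emph{cubic} if $\n_j=(n_j,\dots,n_j)$. Our basic assumption is that, for some $0<c_0\le1$,
\begin{equation}\label{G}
n^i_{j+1}\ge\Bigl(1+\frac{c_0}{j}\Bigr)n^i_j\qquad(j\ge1,\ 1\le i\le d).
\end{equation}
Every strictly increasing convex sequence of positive integers satisfies this inequality, since $n_j\le n_1j(n_{j+1}-n_j)$. So does every lacunary sequence.

Two more conditions are used for divergence only. The first is a regularity condition:
\begin{equation}\label{R}
\log|\n_{2j}|\le C\log\min_i n^i_j\quad\text{for all large }j.
\end{equation}
The second says that there are few additive relations: for some $\varepsilon>0$ and all $N=2^m$,
\begin{equation}\label{E}
\#\bigl\{N\le j_1,\dots,j_4<2N:\ |n^1_{j_1}+n^1_{j_2}-n^1_{j_3}-n^1_{j_4}|\le(n^1_N)^\varepsilon\bigr\}\le CN^2.
\end{equation}
For a nondecreasing function $\psi:[0,\infty)\to[1,\infty)$, the class $L\psi(L)$ consists of the functions on $\T^d$ with $\int|f|\psi(|f|)<\infty$.

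\begin{thm}\label{main}
Let $d\ge2$ and let $(\n_j)$ satisfy \eqref{G}.

\textup{(a)} If
\begin{equation}\label{C}
\frac{(\log u)^{d-1}}{\sqrt{\cN(u)}}=O(\psi(u))\qquad(u\to\infty),
\end{equation}
then $T_Nf\to f$ a.e.\ for every $f\in L\psi(L)$.

\textup{(b)} Suppose that \eqref{R} and \eqref{E} hold and \eqref{C} fails. Then there is $f\in L\psi(L)$ with $\sup_N|T_Nf|=\infty$ a.e. When $\psi\equiv1$, it is enough to assume \eqref{R} with $\n_j$ in place of $\n_{2j}$.
\end{thm}

\begin{cor}\label{cor1}
Let $d\ge2$ and let $\gamma(j)\ge\log(j+1)$ be nondecreasing. The following are equivalent.
\begin{enumerate}
\item[(i)] $\gamma(j)=O(j^{1/(2d-2)})$.
\item[(ii)] $T_Nf\to f$ a.e.\ for every $f\in L^1(\T^d)$ and every sequence with strictly increasing convex coordinates and $\log|\n_j|=O(\gamma(j))$.
\item[(iii)] Statement \textup{(ii)} holds for cubic sequences.
\end{enumerate}
\end{cor}

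\begin{cor}\label{cor2}
Let the sequence be cubic.

\textup{(a)} Suppose that $n_{j+1}\ge(1+cj^{-1/2})n_j$ for some $c>0$. Then $T_Nf\to f$ a.e.\ for every $f\in L^1(\T^2)$ if and only if $\log n_j=O(\sqrt j)$.

\textup{(b)} Let $d\ge2$ and $n_j=\lfloor\exp(j^\rho)\rfloor$ with $\rho\ge1/2$. Then $T_Nf\to f$ a.e.\ for every $f\in L\psi(L)$ if and only if $(\log u)^{d-1-1/(2\rho)}=O(\psi(u))$. For $n_j=2^j$ the same holds with the exponent $d-3/2$.
\end{cor}

Thus Belinsky's condition is the right growth condition in the plane, and every sequence covered by \cite{gat19} admits a divergent example in $L^1(\T^2)$. On the positive side, the theorem of Zhizhiashvili extends to rectangles along polynomial curves such as $(j,j^2)$. The gap condition \eqref{G} cannot be relaxed.

\begin{prop}\label{gap}
Let $d\ge2$ and let $\varepsilon_j\in(0,1]$ tend to $0$. There are a cubic sequence of polynomial growth with $n_{j+1}\ge(1+\varepsilon_j/j)n_j$ and a function $f\in L^1(\T^d)$ such that $\sup_N|T_Nf|=\infty$ a.e.
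\end{prop}

We do not characterize all individual sequences. In particular, we do not claim that \eqref{C} is necessary when \eqref{R} or \eqref{E} fails.

The proof runs as follows. For $j\approx2^m$ we split $D_{n_j}$ into an \emph{outer} part, whose spectrum lies within about $2^{-m}n_j$ of the points $\pm n_j$, and an \emph{inner} part. The idea of subtracting a smooth mean and using the orthogonality of what remains comes from \cite{gat19}. Section 3 gives an orthogonality lemma with no logarithmic loss. It is a maximal weak type relative of the Littlewood--Paley inequalities of Rubio de Francia \cite{rdf}, Bourgain \cite{bou} and Kislyakov and Parilov \cite{kp}, and its proof follows their pattern; compare also \cite{not}. Section 4 shows that the product of the inner parts needs no growth condition. Section 5 treats the other products. Estimating each block of indices separately would require a convergent series in place of \eqref{C}. We reach the endpoint by showing that each portion of the mass of $f$ contributes to the blocks with geometrically decreasing weights. Section 6 proves divergence.

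\section{Decomposition lemmas}

In Sections 2--5 we assume \eqref{G}. Constants $C,c>0$ may depend on $d$, on the sequence and on $\psi$, but on nothing else. For $m\ge0$ let $J_m=\{j:2^m\le j<2^{m+1}\}$. For functions $u_j$ put
\[
[u_j]_m=\max_{M\in J_m}\Bigl|2^{-m}\sum_{j=2^m}^{M}u_j\Bigr|.
\]
This quantity is subadditive, and
\begin{equation}\label{triv}
[u_j]_m\le2^{-m}\sum_{j\in J_m}|u_j|\le\Bigl(2^{-m}\sum_{j\in J_m}|u_j|^2\Bigr)^{1/2}.
\end{equation}
Condition \eqref{G} gives
\begin{equation}\label{theta}
n^i_{2^m}\le\theta\, n^i_{2^{m+1}},\qquad\theta=(1+c_0/2)^{-1}<1.
\end{equation}
For $1\le s\le m+1$ and $B=\lceil2^{m+3-s}/c_0\rceil\le C2^{m-s}$ it also gives
\begin{equation}\label{B}
n^i_{j+B}\ge(1+2^{2-s})\,n^i_j\qquad(j,\,j+B\in J_m).
\end{equation}

We first decompose the Dirichlet kernel. Fix a smooth nonincreasing function $\varphi$ on $\mathbb R$ that equals $1$ on $(-\infty,-1/4]$ and $0$ on $[1/4,\infty)$. Write $\ell(n)=\lfloor\log_2n\rfloor$. Define polynomials $D_{n,p}$ for $0\le p\le\ell(n)$, and $\kappa_p$ for $p\ge0$, by
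\[
\widehat{D_{n,p}}(\xi)=\varphi\Bigl(\frac{|\xi|-n-\frac12}{2^p}\Bigr),\qquad
\widehat{\kappa_p}(\xi)=\varphi\Bigl(\frac{\xi-\frac12}{2^p}\Bigr)-\varphi\Bigl(\frac{\xi-\frac12}{2^{p+1}}\Bigr).
\]
Then $D_{n,0}=D_n$, $\kappa_0=0$, and $\kappa_p$ has spectrum in $|\xi|\le2^{p-1}$. The kernel $V_n=D_{n,\ell(n)}$ satisfies $\widehat{V_n}(\xi)=1$ for $|\xi|\le3n/4$. Put $\Delta_{n,0}=V_n$. For $1\le s\le\ell(n)$ and $p=\ell(n)-s$ put
\[
\Delta_{n,s}(x)=D_{n,p}(x)-D_{n,p+1}(x)=e(nx)\kappa_p(x)+e(-nx)\kappa_p(-x).
\]
For $s>\ell(n)$ let $\Delta_{n,s}=0$. Thus $D_n=\sum_s\Delta_{n,s}$.

Let $\omega_p(x)=2^p(1+2^p|x|)^{-2}$. By Poisson summation,
\begin{equation}\label{decay}
|\kappa_p(x)|+2^{-p}|\kappa_p'(x)|\le C(1+2^p|x|)^{-4}\omega_p(x).
\end{equation}
The same bound holds for $V_n$ with $p=\ell(n)$. For $j\in J_m$ the inner and outer parts are
\[
I^i_j=\sum_{s\le m}\Delta_{n^i_j,s},\qquad O^i_j=\sum_{s>m}\Delta_{n^i_j,s}.
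\]
Each $I^i_j$ is one of the kernels $D_{n^i_j,p}$.

Next we decompose the function. For $k\ge0$ let $\mathcal D_k$ be the partition of $\T^d$ into dyadic boxes with sides $2^{-\ell(n^i_{2^{k+1}})}$, $1\le i\le d$. Let $\mathcal D_{-1}=\{\T^d\}$, and let $E_k$ denote averaging over the boxes of $\mathcal D_k$. Consecutive partitions may differ greatly in size, so we use a form of Gundy's decomposition \cite{gun}.

\begin{lem}\label{cz}
Let $f\in L^1(\T^d)$ and $\beta\ge\|f\|_1$. Put $\tau=\min\{k\ge0:E_k|f|>\beta\}$ and
\[
f_k=f1_{\{\tau=k\}},\qquad b_k=f_k-E_{k-1}f_k,\qquad g=f-\sum_{k\ge0}b_k.
\]
Let $F$ be the union of the tripled boxes $3Q$, where $Q\in\mathcal D_k$, $Q\subset\{\tau=k\}$ and $k\ge0$. Then
\[
\mes F\le3^d\|f\|_1/\beta,\qquad\|g\|_2^2\le6\beta\|f\|_1.
\]
\end{lem}

\begin{proof}
The selected boxes are disjoint and $|f|$ has mean greater than $\beta$ on each. This gives the first bound. Put $a_k=E_{k-1}|f_k|$. The set $\{\tau\ge k\}$ is a union of boxes of $\mathcal D_{k-1}$, and $E_{k-1}|f|\le\beta$ on it. Hence
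\[
\int\Bigl(\sum_ka_k\Bigr)^2\le2\sum_k\int a_k\,E_{k-1}\bigl(|f|1_{\{\tau\ge k\}}\bigr)\le2\beta\|f\|_1.
\]
Finally $|g|\le|f|1_{\{\tau=\infty\}}+\sum_ka_k$, and $|f|\le\beta$ a.e.\ on $\{\tau=\infty\}$.
\end{proof}

We also need a version of the classical maximal theorem for nested boxes \cite{jmz}.

\begin{lem}\label{max}
For each $i$ let $(p^i_j)_j$ be a nondecreasing sequence of nonnegative integers. Put $\Omega_j=\omega_{p^1_j}\otimes\dots\otimes\omega_{p^d_j}$ and $\cM f=\sup_j\Omega_j*|f|$. Then $\mes\{\cM f>\alpha\}\le C\|f\|_1/\alpha$, where $C$ depends only on $d$.
\end{lem}

\begin{proof}
Let $A_q$ be the normalized indicator of the centered arc of length $\min(1,2^{-q})$. Then $\omega_p\le C\sum_{t\ge0}2^{-t}A_{p-t}$. For fixed $t_1,\dots,t_d$, the supports of $\bigotimes_iA_{p^i_j-t_i}$ are nested boxes. By Vitali's covering argument their maximal operator has weak type $(1,1)$ with constant $3^d$. Apply this at the levels $c\alpha2^{(t_1+\dots+t_d)/2}$ and sum.
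\end{proof}

\section{The sum over a block in one variable}

We use the Carleson--Hunt inequality $\|\sup_n|D_n*u|\|_2\le C\|u\|_2$ for $u\in L^2(\T)$ \cite{car,hunt}. The orthogonality lemma is the following.

\begin{lem}\label{orth}
Let $s,B\ge1$ be integers. Let $a_1<\dots<a_J$ be positive integers with $a_{j+B}\ge(1+2^{2-s})a_j$. Let $P_j\subset[0,\ell(a_j)-s]$ be intervals of integers, possibly empty, and put $k_j(x)=e(a_jx)\sum_{p\in P_j}\kappa_p(x)$. Then for $g_j\in L^1(\T)$ and $\alpha>0$,
\[
\mes\Bigl\{\max_M\Bigl|\sum_{j\le M}k_j*g_j\Bigr|>\alpha\Bigr\}\le\frac{C\sqrt B}{\alpha}\Bigl\|\Bigl(\sum_j|g_j|^2\Bigr)^{1/2}\Bigr\|_1,
\]
with an absolute constant $C$.
\end{lem}

\begin{proof}
Put $\Lambda_j=[(1-2^{-s-1})a_j,(1+2^{-s-1})a_j]$. When $j$ runs through one residue class modulo $B$, these intervals are disjoint and come in increasing order. Suppose that $u_j$ has spectrum in $\Lambda_j$. Within a residue class, the initial sums of the $u_j$ are then Fourier partial sums of their total. The Carleson--Hunt and Cauchy--Schwarz inequalities give
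\begin{equation}\label{CH}
\Bigl\|\max_M\Bigl|\sum_{j\le M}u_j\Bigr|\Bigr\|_2^2\le CB\sum_j\|u_j\|_2^2.
\end{equation}
The spectrum of $k_j$ lies in $\Lambda_j$, and $|\widehat{k_j}|\le1$ because the sum over $P_j$ telescopes.

Let $G=(\sum|g_j|^2)^{1/2}$. We may assume that $\|G\|_1\le\alpha/\sqrt B$. Let $Q$ run over the maximal dyadic intervals on which the mean of $G$ exceeds $\alpha/\sqrt B$. Their triples have total measure at most $3\sqrt B\|G\|_1/\alpha$. Write $g_j=h_j+\sum_Qb_{j,Q}$, where
\[
b_{j,Q}(x)=\Bigl(g_j(x)-\frac{e(a_jx)}{|Q|}\int_Qg_j(y)e(-a_jy)\,dy\Bigr)1_Q(x).
\]
By Minkowski's inequality, $(\sum|h_j|^2)^{1/2}$ is at most $2\alpha/\sqrt B$ and has integral at most $\|G\|_1$. So \eqref{CH} and Chebyshev's inequality give the required bound for the $h_j$. It remains to prove that
\begin{equation}\label{bad}
\int_{\T\setminus3Q}\max_M\Bigl|\sum_{j\le M}k_j*b_{j,Q}\Bigr|\le C\sqrt B\int_QG.
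\end{equation}

Let $y_Q$ be the center of $Q$ and put $z_j(y)=e(-a_jy)b_{j,Q}(y)$. Since $z_j$ has mean zero,
\[
k_j*b_{j,Q}(x)=\sum_{p\in P_j}\int_Q\bigl(\kappa_p(x-y)-\kappa_p(x-y_Q)\bigr)z_j(y)e(a_jx)\,dy.
\]
For $x\notin3Q$ and $y\in Q$, the bound \eqref{decay} yields
\begin{equation}\label{diff}
|\kappa_p(x-y)-\kappa_p(x-y_Q)|\le C\min\bigl(2^p|Q|,(2^p|Q|)^{-1}\bigr)\,\omega_p(x-y_Q).
\end{equation}
Fix $y$ and $p\ge1$, and set
\[
Z_p(x)=\max_M\Bigl|\sum_{j\le M,\ p\in P_j}z_j(y)e(a_jx)\Bigr|.
\]
For any $x_0$, apply \eqref{CH} to the functions $z_j(y)e(a_jx)D_{2^{p-1}}(x-x_0)$ with $p\in P_j$. We have $D_{2^{p-1}}(x)\ge c2^p$ for $|x|\le2^{-p-2}$. Hence the mean of $Z_p^2$ over every arc of length $2^{-p-1}$ is at most $CB\sum|z_j(y)|^2$. It follows that
\[
\int_\T\omega_p(x-y_Q)Z_p(x)\,dx\le C\sqrt B\Bigl(\sum_j|z_j(y)|^2\Bigr)^{1/2}.
\]
The minima in \eqref{diff} have a bounded sum over $p$, and $\int_Q(\sum|z_j|^2)^{1/2}\le2\int_QG$. This proves \eqref{bad}.
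\end{proof}

Write $*_r$ for convolution in the variable $x_r$.

\begin{cor}\label{block}
Let $1\le s\le m+1$ and $1\le r\le d$. For $j\in J_m$ let $K_j$ be the sum of $\Delta_{n^r_j,s'}$ over an interval of integers $s'\ge s$, which may depend on $j$. Then for $g_j\in L^1(\T^d)$,
\[
\mes\{[K_j*_rg_j]_m>\alpha\}\le\frac{C2^{-s/2}}{\alpha}\Bigl\|\Bigl(2^{-m}\sum_{j\in J_m}|g_j|^2\Bigr)^{1/2}\Bigr\|_1.
\]
Each frequency lies in the spectrum of at most $C2^{m-s}$ of the kernels $K_j$.
\end{cor}

\begin{proof}
By \eqref{B}, we have $K_j(x)=k_j(x)+k_j(-x)$ with $k_j$ as in Lemma \ref{orth} and $B\le C2^{m-s}$. Apply the lemma and its reflection in the variable $x_r$, and integrate in the other variables. The last statement holds because no point lies in more than $B$ of the intervals $\Lambda_j$.
\end{proof}

\section{The inner part of the kernels}

Fix nonnegative integers $s_1,\dots,s_d$ with $s=\max_is_i\ge1$. By symmetry assume that $s=s_1$. In the next two lemmas
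\[
K_j=\Delta_{n^1_j,s_1}\otimes\dots\otimes\Delta_{n^d_j,s_d},
\]
and $\Omega_j$, $\cM$ are defined as in Lemma \ref{max} with $p^i_j=\max(\ell(n^i_j)-s_i,0)$. We begin with a single block.

\begin{lem}\label{in1}
For $m\ge s$, $f\in L^1(\T^d)$ and $\alpha>0$,
\[
\mes\{[K_j*f]_m>\alpha\}\le Cs2^{-s/2}\|f\|_1/\alpha.
\]
\end{lem}

\begin{proof}
We may ignore the indices with $K_j=0$. Write $\Delta_j=\Delta_{n^1_j,s}$ and $p=p^1_j$. The Fourier coefficients of $2\cos(2\pi n^1_jx)V_{2^p}(x)$ equal $1$ on the spectrum of $\Delta_j$. Replace the first factor of $K_j$ by this kernel, and let $g_j$ be the convolution of the result with $f$. Then
\[
K_j*f=\Delta_j*_1g_j,\qquad|g_j|\le C_1\,\Omega_j*|f|\le C_1\cM f.
\]
Let $C_2$ be a large constant. Split $g_j$ into a small part, where $|g_j|\le\alpha/C_2$, a large part, where $|g_j|>C_24^s\alpha$, and a middle part.

Since $\|\Delta_j\|_1\le C$, the small parts contribute at most $\alpha/3$.

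For the large parts, discard the set $\{\cM f>2^s\alpha\}$, whose measure is at most $C2^{-s}\|f\|_1/\alpha$. Let $x$ lie outside it. From $\omega_p(y-t)\le(1+2^p|t|)^2\omega_p(y)$ we get
\[
|g_j(x_1-t,x_2,\dots,x_d)|\le C_12^s\alpha(1+2^p|t|)^2.
\]
The large part is bounded by $|g_j|^2/(C_24^s\alpha)$. By \eqref{decay}, its contribution at $x$ is at most
\[
\frac{C_1^2\alpha}{C_2}\int_\T|\Delta_j(t)|(1+2^p|t|)^4\,dt\le\frac\alpha3.
\]

All the middle parts are bounded by
\[
G=\min(C_1\cM f,\,C_24^s\alpha)\,1_{\{C_1\cM f>\alpha/C_2\}}.
\]
Integrating the weak type bound of Lemma \ref{max} gives $\|G\|_1\le Cs\|f\|_1$. Corollary \ref{block} finishes the proof.
\end{proof}

\begin{lem}\label{in2}
For $f\in L^1(\T^d)$ and $\alpha>0$,
\[
\mes\Bigl\{\sup_{m\ge s}[K_j*f]_m>\alpha\Bigr\}\le Cs^22^{-s/2}\|f\|_1/\alpha.
\]
\end{lem}

\begin{proof}
Put $\beta=2^{s/2}\alpha$. We may assume that $\beta\ge\|f\|_1$ and apply Lemma \ref{cz}. The measure of $F$ is within the required bound.

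If $\widehat{K_j}(\xi)\ne0$, then $\frac45|\xi_1|\le n^1_j\le\frac43|\xi_1|$. For fixed $\xi$ this happens in a bounded number of blocks, by \eqref{theta}. In the block $J_m$ there are at most $C2^{m-s}$ indices with $\widehat{K_j}(\xi)\neq0$. By \eqref{triv} and Parseval's identity,
\[
\sum_{m\ge s}\bigl\|[K_j*g]_m\bigr\|_2^2\le C2^{-s}\|g\|_2^2\le C2^{-s/2}\alpha\|f\|_1.
\]
This takes care of $g$.

We claim that for $j\in J_m$ and $k\ne m$,
\begin{equation}\label{far}
\int_{\T^d\setminus F}|K_j*b_k|\le C2^s\theta^{|k-m|}\|f_k\|_1.
\end{equation}
Let $k>m$. The function $b_k$ has mean zero on the boxes of $\mathcal D_{k-1}$, whose sides are at most $2/n^i_{2^k}$. Also $\|\partial_iK_j\|_1\le Cn^i_{2^{m+1}}$. So \eqref{far} follows from \eqref{theta}.

Let $k<m$. The boxes of $\mathcal D_k$ and $\mathcal D_{k-1}$ have sides at least $1/n^i_{2^{k+1}}$. Put $\delta(y)=\sum_in^i_{2^{k+1}}|y_i|$. By \eqref{decay} and \eqref{theta},
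\[
\int|K_j(y)|\,\delta(y)\,dy\le C2^s\theta^{m-k}.
\]
Outside $F$, only points $y$ with $\delta(y)\ge1$ contribute to $K_j*f_k$, so this term satisfies \eqref{far}. The step function $u=E_{k-1}f_k$ satisfies $\|u(\cdot-y)-u\|_1\le2\delta(y)\|f_k\|_1$. Since $\int K_j=0$, the term $K_j*u$ satisfies \eqref{far} as well.

Choose $R$ with $\theta^R\le1/4$. By \eqref{triv} and \eqref{far},
\[
\int_{\T^d\setminus F}\sum_{m\ge s}\Bigl[K_j*\sum_{|k-m|>Rs}b_k\Bigr]_m\le C2^{-s}\|f\|_1.
\]
For the remaining terms, Lemma \ref{in1} gives
\[
\sum_{m\ge s}\mes\Bigl\{\Bigl[K_j*\sum_{|k-m|\le Rs}b_k\Bigr]_m>\frac\alpha3\Bigr\}\le\frac{Cs^22^{-s/2}}{\alpha}\sum_k\|b_k\|_1.
\]
Since $\sum_k\|b_k\|_1\le2\|f\|_1$, the lemma follows.
\end{proof}

\begin{cor}\label{inner}
Let $I_j=I^1_j\otimes\dots\otimes I^d_j$. Then $[I_j*f-f]_m\to0$ a.e.\ for every $f\in L^1(\T^d)$.
\end{cor}

\begin{proof}
For $j\in J_m$, the kernel $I_j$ is the sum of the products $\bigotimes_i\Delta_{n^i_j,s_i}$ with $\max_is_i\le m$. The product with all $s_i=0$ is controlled by Lemma \ref{max}. There are at most $Cs^{d-1}$ products with $\max_is_i=s\ge1$. Apply Lemma \ref{in2} to each of them at the level $c\alpha2^{-s/4}$. Summing, we find that $f\mapsto\sup_m[I_j*f]_m$ has weak type $(1,1)$. If $f$ is a trigonometric polynomial, then $I_j*f=f$ for large $j$. The usual density argument completes the proof.
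\end{proof}

\section{The outer part of the kernels}

In this section $d\ge2$, condition \eqref{C} holds, and $f\in L\psi(L)$ and $\alpha>0$ are fixed. For a nonempty set $S\subset\{1,\dots,d\}$, let $R^S_j$ be the tensor product with factors $O^i_j$ for $i\in S$ and $I^i_j$ for $i\notin S$. Then
\begin{equation}\label{split}
D_{\n_j}=I_j+\sum_{S\ne\emptyset}R^S_j.
\end{equation}
Put
\[
\lambda_m=\lceil\log_2|\n_{2^{m+1}}|\rceil\ge m+1,\qquad\psi_h=\psi(2^{h-1})\quad(h\ge1).
\]
If $h\le\lambda_m$, then $\cN(2^{h-1})<2^{m+1}$. So \eqref{C} implies that
\begin{equation}\label{star}
2^{-m/2}h^{d-1}\le C\psi_h\qquad(1\le h\le\lambda_m).
\end{equation}
Let $u_1=f1_{\{|f|\le2\}}$, and let $u_h=f1_{\{2^{h-1}<|f|\le2^h\}}$ for $h\ge2$. Then
\[
A=\sum_h\psi_h\|u_h\|_1<\infty.
\]
For the block $J_m$ we write $f=f'_m+f''_m$, where $f'_m=\sum_{h\le\lambda_m}u_h$. Note that $\psi_{\lambda_m}\|f''_m\|_1\le A$.

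\begin{lem}\label{low}
For every $S\ne\emptyset$ we have $\sum_m\mes\{[R^S_j*f'_m]_m>\alpha\}<\infty$.
\end{lem}

\begin{proof}
We use the vector-valued M.~Riesz inequality \cite[Ch.~XV]{zyg}. For $1<q\le2$ and arbitrary nonnegative integers $a_j$,
\[
\Bigl\|\Bigl(\sum|D_{a_j}*g_j|^2\Bigr)^{1/2}\Bigr\|_q\le\frac{C}{q-1}\Bigl\|\Bigl(\sum|g_j|^2\Bigr)^{1/2}\Bigr\|_q.
\]
We have $D_{n,p}=\int D_{\lfloor n+1/2+2^py\rfloor}\,(-\varphi'(y))\,dy$. By Minkowski's inequality, the same estimate therefore holds for the kernels $I^i_j$, and hence for $O^i_j$. With $q=1+1/h$ we have
\[
\|u_h\|_q\le2\|u_h\|_1^{h/(h+1)}\le4(\|u_h\|_1+2^{-h}).
\]
Choose $r\in S$ and apply Corollary \ref{block} in $x_r$ with $s=m+1$. In the other $d-1$ variables apply the Riesz inequality to each $u_h$ separately. This gives
\[
\mes\{[R^S_j*f'_m]_m>\alpha\}\le\frac C\alpha\,2^{-m/2}\sum_{h\le\lambda_m}h^{d-1}(\|u_h\|_1+2^{-h}).
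\]
For fixed $h$, the sum of $2^{-m/2}h^{d-1}$ over all $m$ with $\lambda_m\ge h$ is a geometric series. It is at most $C\psi_h$ by \eqref{star}. The terms containing $2^{-h}$ have a finite sum. So the total is at most $C(A+1)/\alpha$.
\end{proof}

For $f''_m$ we use the kernels themselves. Put $w_q=\sum_{p=0}^q\omega_p$, so that $\|w_q\|_1\le C(q+1)$. For $j\in J_m$,
\begin{equation}\label{maj}
\sum_s|\Delta_{n^i_j,s}|\le Cw_{\lambda_m},\qquad\|I^i_j\|_1\le C(m+1).
\end{equation}
Set
\[
\epsilon_m=\sqrt{m+1}\;2^{-m/2}\lambda_m^{d-3/2}\|f''_m\|_1.
\]
With $\sigma=1/(2d-2)$, the bound \eqref{star} gives
\[
2^{-m/2}\lambda_m^{d-3/2}=2^{-m\sigma/2}\bigl(2^{-m/2}\lambda_m^{d-1}\bigr)^{1-\sigma}\le C2^{-m\sigma/2}\psi_{\lambda_m}.
\]
Consequently $\sum_m\epsilon_m\le CA$.

\begin{lem}\label{mixed}
If $\emptyset\ne S\ne\{1,\dots,d\}$, then $\sum_m\mes\{[R^S_j*f''_m]_m>\alpha\}<\infty$.
\end{lem}

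\begin{proof}
Choose $r\in S$ and $i\notin S$. By \eqref{maj} and the Cauchy--Schwarz inequality,
\[
\int_\T\Bigl(2^{-m}\sum_{j\in J_m}|I^i_j|^2\Bigr)^{1/2}\le C\int_\T w_{\lambda_m}^{1/2}\Bigl(2^{-m}\sum_{j\in J_m}|I^i_j|\Bigr)^{1/2}\le C\sqrt{(m+1)\lambda_m}.
\]
In the $d-2$ variables other than $x_r$ and $x_i$, bound the factors of $R^S_j$ by $Cw_{\lambda_m}$. Corollary \ref{block} in $x_r$ and Minkowski's inequality show that the $m$th term is at most $C\epsilon_m/\alpha$.
\end{proof}

The product of the $d$ outer parts is the critical term.

\begin{lem}\label{outer}
Let $R_j=O^1_j\otimes\dots\otimes O^d_j$. Let $\beta\ge\|f\|_1$, and let $F$ be the set of Lemma \ref{cz}. Then
\[
\sum_m\mes\{x\notin F:[R_j*f''_m]_m(x)>\alpha\}<\infty.
\]
\end{lem}

\begin{proof}
First consider $v=f''_m1_{\{\tau>m\}}$. The kernel
\begin{equation}\label{W}
W_m=\bigotimes_{i=1}^dV_{2n^i_{2^{m+1}}}
\end{equation}
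satisfies $R_j*W_m=R_j$ for $j\in J_m$. Since $E_m|v|\le\beta$, the bound \eqref{decay} gives $|W_m*v|\le C\beta$. Hence $\|W_m*v\|_2^2\le C\beta\|f\|_1$. The spectra of the $R_j$ with $j\in J_m$ have bounded overlap. By \eqref{triv},
\[
\bigl\|[R_j*v]_m\bigr\|_2^2\le C2^{-m}\beta\|f\|_1,
\]
which is summable in $m$.

On $\{\tau\le m\}$ let $t_m$ be the least power of $2$ that is at least $\max(\lambda_\tau,m+1)$. Then $t_m\le2\lambda_m$. For each value $t$ of $t_m$ put
\[
f_{m,t}=f''_m1_{\{\tau\le m,\ t_m=t\}}.
\]
Split $O^i_j=X^i_{j,t}+Y^i_{j,t}$, where $X^i_{j,t}$ collects the terms containing $\kappa_p$ with $p\le2t$. Let $Y_{j,t}=\bigotimes_iY^i_{j,t}$.

Suppose that $x\notin F$ and $f_{m,t}(y)\ne0$. The selected box containing $y$ has sides at least $2^{-t}$, so $|x_i-y_i|\ge2^{-t}$ for some $i$. Moreover,
\[
\int_{|z|\ge2^{-t}}|Y^i_{j,t}(z)|\,dz\le C\sum_{p>2t}2^{t-p}\le C2^{-m}.
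\]
Using \eqref{maj} in the other variables and then \eqref{star}, we obtain
\[
\int_{\T^d\setminus F}\sum_t[Y_{j,t}*f_{m,t}]_m\le C2^{-m}\lambda_m^{d-1}\|f''_m\|_1\le CA2^{-m/2}.
\]
This is again summable.

The difference $R_j-Y_{j,t}$ telescopes into $d$ tensor products. The $i$th of them has the factor $X^i_{j,t}$, which is bounded by $Cw_{2t}$. Its other factors are of the form $Y$ or $O$. Apply Corollary \ref{block} in a variable $x_r$ with $r\ne i$, and use \eqref{maj} in the remaining $d-2$ variables. For every $\alpha'>0$ this gives
\[
\mes\{[(R_j-Y_{j,t})*f_{m,t}]_m>\alpha'\}\le\frac{C}{\alpha'}\,2^{-m/2}\,t\,\lambda_m^{d-2}\|f_{m,t}\|_1.
\]
Take $\alpha'=c\alpha(t/\lambda_m)^{1/2}$. For small $c$ these levels add up to at most $\alpha/3$. The total measure of the exceptional sets is then at most
\[
\frac C\alpha\,2^{-m/2}\lambda_m^{d-3/2}\int_{\{\tau\le m\}}t_m^{1/2}|f''_m|
\le\frac{C\epsilon_m}{\alpha}+\frac C\alpha\int_{\{\tau\le m\}}2^{-m/2}\lambda_m^{d-1}\Bigl(\frac{\lambda_\tau}{\lambda_m}\Bigr)^{1/2}|f''_m|.
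\]

It remains to sum the last integral over $m$. Fix a point at which $\tau=k$ and $u_h\ne0$. Only the blocks with $m\ge k$ and $\lambda_m<h$ contribute there. Group them by the conditions
\[
2^\nu\lambda_k\le\lambda_m<2^{\nu+1}\lambda_k,\qquad\nu\ge0.
\]
In each group, the sum of $2^{-m/2}\lambda_m^{d-1}$ is at most a constant times its first term. By \eqref{star} it is at most $C\psi_h$. The factor $(\lambda_k/\lambda_m)^{1/2}$ is at most $2^{-\nu/2}$. Hence the sum of the integrals is at most $C\sum_h\psi_h\|u_h\|_1=CA$.
\end{proof}

\section{Divergence and the proof of the main theorem}

Put
\[
H_m=2^{-m}\sum_{j\in J_m}D_{\n_j},\qquad\eta_m=\sup_{\alpha>0}\alpha\mes\{|H_m|\ge\alpha\}.
\]
Note that $|H_m*f|\le3\sup_N|T_Nf|$. The next lemma uses Stein's method of random translates \cite{ste}. It holds for every sequence with strictly increasing coordinates, without \eqref{G}.

\begin{lem}\label{stein}
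If $\limsup_m\eta_m/\psi(2^{d\lambda_m})=\infty$, then there is $f\in L\psi(L)$ with $\sup_N|T_Nf|=\infty$ a.e.
\end{lem}

\begin{proof}
The kernel \eqref{W} satisfies $H_m*W_m=H_m$, $\|W_m\|_1\le C$ and $\|W_m\|_\infty\le C2^{d\lambda_m}$. Let $C_3$ be a large constant. For $\nu\ge1$ choose increasing indices $m=m_\nu$ and levels $\alpha_\nu$ such that $\delta_\nu=\mes\{|H_m|\ge\alpha_\nu\}$ satisfies
\[
\alpha_\nu\delta_\nu\ge C_38^\nu\psi(2^{d\lambda_m}).
\]
With independent random signs and independent uniform points $y_{\nu,q}\in\T^d$, set
\[
g_\nu=\frac{2^\nu}{\alpha_\nu}\sum_{q=1}^{\lceil1/\delta_\nu\rceil}\pm W_m(\cdot-y_{\nu,q}),\qquad f=\sum_\nu g_\nu.
\]
Then $\|g_\nu\|_1\le4^{-\nu}/\psi(2^{d\lambda_m})$ and $\|g_\nu\|_\infty\le4^{-\nu}2^{d\lambda_m}$. Since $|f|\le\max_\nu2^\nu|g_\nu|$ a.e., we get $\int|f|\psi(|f|)\le\sum_\nu2^{-\nu}$.

Fix $x$. With probability at least $1/2$, some $q$ satisfies $|H_m(x-y_{\nu,q})|\ge\alpha_\nu$. Reversing the corresponding sign changes $H_m*f(x)$ by at least $2^{\nu+1}$. So $|H_{m_\nu}*f(x)|\ge2^\nu$ with probability at least $1/4$. The event $\sup_m|H_m*f(x)|=\infty$ therefore has probability at least $1/4$. It is a tail event, because each $g_\nu$ is a trigonometric polynomial. Hence its probability is $1$, and Fubini's theorem gives the required $f$.
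\end{proof}

For integers $v_1,\dots,v_d\ge2$ consider the disjoint boxes $U_v=\prod_i[2^{-v_i},2^{1-v_i})$. On $U_v$ we have
\begin{equation}\label{box}
|H_m|\ge\frac{c\,2^{-m}|P_m|}{\mes U_v},\qquad P_m(x)=\sum_{j\in J_m}\prod_{i=1}^d\sin\bigl((2n^i_j+1)\pi x_i\bigr).
\end{equation}

\begin{lem}\label{lower}
Assume \eqref{G}, and assume \eqref{E} with $\varepsilon\le1/2$. Put $L_m=\lfloor\varepsilon\log_2\min_in^i_{2^m}\rfloor$. If $m$ is large and $L_m\ge m^2$, then $\eta_m\ge c\,2^{-m/2}L_m^{d-1}$.
\end{lem}

\begin{proof}
Write $L=L_m$. There are at least $cL^{d-1}$ boxes $U_v$ with $v_1+\dots+v_d=L$, and each has measure $2^{-L}$. Fix one of them.

Expand the mean of $P_m^2$ over $U_v$. Each diagonal term is at least $4^{-d}$, because $n^i_j\ge2^{2L}$. By \eqref{G}, the gaps of $(n^1_j)$ in $J_m$ are at least $c2^{2L-m}$. Integrating in $x_1$, we see that each off-diagonal term is $O(2^{m-L})$. So the mean of $P_m^2$ is at least $c2^m$.

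For fixed $x_2,\dots,x_d$ we have $|P_m|\le|\sum_jz_je(n^1_jx_1)|$ with $|z_j|\le1$. The normalized indicator of an arc of length $2^{-v_1}$ is bounded by a constant times a translated Fej\'er kernel of degree less than $2^{v_1}$. Since $2^{v_1}\le(n^1_{2^m})^\varepsilon$, condition \eqref{E} shows that the mean of $P_m^4$ is at most $C4^m$.

By the Paley--Zygmund inequality, $|P_m|\ge c2^{m/2}$ on a fixed proportion of $U_v$. Thus \eqref{box} gives $|H_m|\ge c2^{L-m/2}$ on a set of measure at least $cL^{d-1}2^{-L}$.
\end{proof}

\begin{proof}[Proof of the main theorem (Theorem \ref{main})]
(a) Lemmas \ref{low}, \ref{mixed} and \ref{outer} and the Borel--Cantelli lemma show that $[R^S_j*f]_m\to0$ a.e.\ outside $F$, for every $S\ne\emptyset$. As $\beta\to\infty$ the measure of $F$ tends to $0$, so this holds a.e.\ on $\T^d$. By \eqref{split} and Corollary \ref{inner}, we get $[S_{\n_j}f-f]_m\to0$ a.e. For $N\in J_m$,
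\[
|T_Nf-f|\le\sum_{k=0}^m2^{k-m}[S_{\n_j}f-f]_k,
\]
and the right side tends to $0$ a.e.

(b) We may decrease $\varepsilon$ so that $\varepsilon\le1/2$. Let $u\to\infty$ along a sequence on which
\[
\frac{(\log u)^{d-1}}{\psi(u)\sqrt{\cN(u)}}\to\infty.
\]
Let $m$ be the largest index with $d\lambda_m\le\log_2u$. Then $\cN(u)\ge2^{m+1}$ and $\psi(2^{d\lambda_m})\le\psi(u)$. Applying \eqref{R} twice gives $\log_2u<d\lambda_{m+1}\le CL_m$. Hence
\[
2^{-m/2}L_m^{d-1}/\psi(2^{d\lambda_m})\to\infty.
\]
In particular $L_m\ge m^2$ eventually, and Lemmas \ref{lower} and \ref{stein} apply.

If $\psi\equiv1$, take instead the least $m$ with $2^m>\cN(u)$. Then $|\n_{2^m}|>u$, and the weaker form of \eqref{R} gives $L_m\ge c\log u$. We conclude in the same way.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
For $\psi\equiv1$, condition \eqref{C} is equivalent to $\log|\n_j|=O(j^{1/(2d-2)})$. So (i) implies (ii), and (ii) contains (iii).

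Suppose that (i) fails. Put $Q_m=2^{m+\lceil\gamma(2^m)\rceil}$ and define a cubic sequence by
\[
n_1=1,\qquad n_{j+1}-n_j=Q_m(4^{m+2}+j)\quad(j\in J_m).
\]
It is convex. For $j\in J_m$ we have $n_j\le C8^mQ_m\le CQ_m^4$, so $\log n_j=O(\gamma(j))$. Since $n_{2^{m+1}}\ge Q_m$, condition \eqref{C} fails. Within $J_m$,
\[
n_j=\mathrm{const}+Q_m\Bigl(4^{m+2}j+\binom j2\Bigr).
\]
So $n_{j_1}+n_{j_2}-n_{j_3}-n_{j_4}$ is a multiple of $Q_m$. It vanishes only if $j_1+j_2=j_3+j_4$ and $j_1^2+j_2^2=j_3^2+j_4^2$, that is, only if $\{j_1,j_2\}=\{j_3,j_4\}$. Thus \eqref{E} holds with $\varepsilon=1/5$. By Theorem \ref{main}(b), statement (iii) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
We show that the gap condition in (a) implies \eqref{E} with $\varepsilon=1/2$. Let $N=2^m$ be large. In $J_m$ we have $n_{j+1}\ge(1+1/H)n_j$ with $H=C\sqrt N$. Since $n_N\ge\exp(c\sqrt N)$, the gaps exceed $2\sqrt{n_N}$. So any three indices of a quadruple counted in \eqref{E} determine the fourth.

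By symmetry, assume that $j_1$ is the largest index and that $j_3\ge j_4$. There are at most $N^2$ quadruples with $j_3=j_1$. If $r=j_1-j_3\ge1$, then
\[
n_{j_4}\ge n_{j_1}-n_{j_3}\ge rn_{j_3}/H.
\]
This forces $r\le H$ and $j_3-j_4\le2H\log(H/r)$. The number of these quadruples is at most
\[
N\sum_{r\le H}\bigl(1+2H\log(H/r)\bigr)\le CNH^2\le CN^2.
\]
Part (a) now follows from Theorem \ref{main}. The sequences in (b) satisfy the same gap condition and also \eqref{R}. Their counting functions are comparable to $(\log u)^{1/\rho}$ and $\log u$, respectively.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gap}]
Put $n_1=1$. For $j\in J_m$ let
\[
n_{j+1}=\begin{cases}\lceil(1+8/j)n_j\rceil,&m\text{ odd},\\ \lceil(1+\varepsilon_j/j)n_j\rceil,&m\text{ even}.\end{cases}
\]
Then $n_{j+1}\le(1+9/j)n_j$, so the growth is polynomial. Each odd block multiplies the sequence by at least $5$, so $n_j/j\to\infty$. For even $m$ put $X=n_{2^m}$ and $Y=n_{2^{m+1}}-X$. Then
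\[
\log(1+Y/X)\le\sum_{j\in J_m}\Bigl(\frac{\varepsilon_j}j+\frac1{n_j}\Bigr)\to0,
\]
so $X/Y\to\infty$.

Consider the boxes $U_v$ with $100Y\le2^{v_i}\le X$ for all $i$. On a fixed proportion of such a box, $\sin((2X+1)\pi x_i)\ge1/2$ for every $i$. At these points all the sines in \eqref{box} are at least $1/3$, so $P_m\ge c2^m$. At least $c\log^{d-1}(X/Y)$ of these boxes have the same measure. Hence $\eta_m\ge c\log^{d-1}(X/Y)\to\infty$ along even $m$, and Lemma \ref{stein} applies with $\psi\equiv1$.
\end{proof}

\end{document}
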